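\documentclass[a4paper,12pt]{article}
\usepackage{cite}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Explicit solutions for problems of bubble dynamics at all physical values of the polytropic exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elliptic solutions of the Rayleigh equation for a gas--filled bubble in $N$ dimensions are known for special values of the polytropic exponent $\kappa$, and they are parametric. Here we obtain the radius as an explicit function of time for all $N\geq3$, all $1\leq\kappa\leq2$, any surface tension and any amplitude. The solution is a series with explicit coefficients of one sign. We prove that it converges for all real times and give a geometric bound for the error. In addition, we find all cases in which the equation with viscosity can be solved in closed form.
\end{abstract}

\section{Introduction}

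The Rayleigh equation \cite{Rayleigh,Plesset} and its $N$--dimensional version \cite{Prosperetti,Klotz} are the basic models of the radial motion of a bubble. Their exact solutions have received much attention in recent years.

Kudryashov and Sinelshchikov \cite{KS1,KS2} solved the equation for an empty bubble without surface tension. For a gas--filled bubble they found general solutions at $\kappa=3/2$ and $\kappa=4/3$, and with surface tension at $N=3$, $\kappa=4/3$. In these solutions the radius is expressed via an elliptic function of a parameter, and the time is an integral over this parameter. Further solutions were given in \cite{Mancas,Wang,Obreschkow2}, and a parametric solution in trigonometric functions was proposed in \cite{Qin1}. Power series in time were studied for empty bubbles in \cite{Obreschkow1,Amore,Harkin}, and piecewise series approximations for a gas--filled bubble in \cite{Qin2}. However, we know of no explicit expansion that has been proved to represent the whole motion of a gas--filled bubble.

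Less is known about a viscous liquid. Non--integrability was inferred in \cite{Mancas} from an invariant of the associated Abel equation, but this test excludes only one class of solvable equations. The Painlev\'e test and Lie symmetries were examined in \cite{Xia}. The classification of Liouvillian integrable polynomial Li\'enard equations \cite{Demina} applies to an empty bubble in a few dimensions, but not to the gas term.

In this work we construct the general solution without viscosity for all $N\geq3$, all $1\leq\kappa\leq2$ and any surface tension. It is given by formulas \eqref{series} and \eqref{coef}, with error bounds \eqref{err} and \eqref{pade}. Our method is to locate the singularities of the radius in the complex time plane. For the pendulum, whose singularities are known from the theory of elliptic functions, they were used to obtain a convergent series in \cite{Reinberger}. We also prove that with viscosity a closed--form general solution exists in exactly three cases.

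The paper has the following structure. Section 2 contains the equations and reduces the problem to a condition in a sector of the complex plane. We verify this condition for an empty bubble in Section 3 and for a gas--filled bubble in Section 4. In Section 5 we give the solvable cases with viscosity, and in Section 6 we show that there are no others. The results are summarized in Section 7.

\section{Main equations and approach}

The radius $R(T)$ of a bubble in $N\geq3$ dimensions satisfies \cite{Prosperetti,Klotz}
\begin{equation}
\frac{\rho}{N-2}\left(RR_{TT}+\frac N2R_T^2\right)=P_g\left(\frac{R_0}{R}\right)^{N\kappa}-p-\frac{(N-1)(\sigma+2\eta R_T)}{R}.
\end{equation}
Here $\rho$ and $\eta$ are the density and viscosity of the liquid, $\sigma$ is the surface tension, $p$ is the constant pressure at infinity, and $P_g$ is the gas pressure at $R=R_0$. With $R=R_0u$ and $T=T_0t$, where $T_0$ is any time scale, we get
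\begin{equation}
uu_{tt}+\frac N2u_t^2=\alpha u^{-N\kappa}-\beta-\frac{S+\nu u_t}{u}.
\label{main}
\end{equation}
The parameters $\alpha$, $\beta$, $S$, $\nu$ are the products of $(N-2)T_0^2/(\rho R_0^2)$ with $P_g$, $p$, $(N-1)\sigma/R_0$ and $2(N-1)\eta/T_0$ respectively.

In Sections 2--4 we assume that
\begin{equation}
\nu=0,\qquad \alpha,\beta,S\geq0,\qquad \beta+S>0,\qquad 1\leq\kappa\leq2.
\label{ass}
\end{equation}
This includes the whole physical interval $1\leq\kappa\leq5/3$. Eq. \eqref{main} then has the first integral
\begin{equation}
u_t^2=\Phi(u)=\frac{C_1-U(u)}{u^{N}},\qquad
U=\frac{2\alpha\, u^{-N(\kappa-1)}}{N(\kappa-1)}+\frac{2S u^{N-1}}{N-1}+\frac{2\beta u^N}{N}.
\label{fi}
\end{equation}
At $\kappa=1$ the first term of $U$ is replaced by $-2\alpha\ln u$.

If $\alpha>0$, then $U_u=2u^{N-1-N\kappa}(\beta u^{N\kappa}+Su^{N\kappa-1}-\alpha)$ changes sign once, and $U\to+\infty$ as $u\to0$ and as $u\to\infty$. Hence any non--constant solution oscillates between two simple zeros $u_-<u_+$ of $\Phi$. If $\alpha=0$, there is one simple positive zero $u_+$, and we put $u_-=0$. Let us introduce the constants
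\begin{equation}
t^*=2\int_{u_-}^{u_+}\frac{du}{\sqrt{\Phi}},\qquad
\delta=\int_0^{u_-}\frac{du}{\sqrt{-\Phi}},\qquad
q=\frac{1}{\cosh^{2}(\pi\delta/t^*)}.
\label{const}
\end{equation}
For a gas--filled bubble $t^*$ is the period and $q<1$. For an empty bubble $t^*/2$ is the collapse time and $q=1$. We choose the origin of time so that $u(0)=u_+$. The general solution is obtained by the shift $t\to t-t_0$ and depends on the two constants $C_1$ and $t_0$.

Our approach rests on the following condition.

\medskip\noindent
{\bf (A)} \emph{There is $\varphi\in(0,\pi)$ such that $\Phi$ has no zeros with $0<\arg u\leq\varphi$, and the branch $\Psi$ of $\sqrt\Phi$ in this sector that is positive on $(u_-,u_+)$ satisfies $\operatorname{Re}(u/\Psi)<0$ on the ray $\arg u=\varphi$.}
\medskip

Suppose that (A) holds. Denote by $\Sigma$ the open sector $0<\arg u<\varphi$, and by $\Pi$ the half--strip $-t^*/2<\operatorname{Re}t<0$, $\operatorname{Im}t>0$. The function
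\[
\vartheta(u)=\int_{u_+}^u\frac{d\zeta}{\Psi(\zeta)}
\]
is holomorphic in $\Sigma$. It is continuous on the closure of $\Sigma$, since the zeros of $\Phi$ are simple and $\Phi\to\infty$ as $u\to0$. Note also that $\Psi$ is bounded for large $|u|$.

We have $\Psi=-i|\Psi|$ on $(u_+,\infty)$ and $\Psi=i|\Psi|$ on $(0,u_-)$. Therefore $\vartheta$ maps $[u_+,\infty)$, $[u_-,u_+]$ and $[0,u_-]$ onto
\begin{equation}
i[0,\infty),\qquad [-t^*/2,0],\qquad -t^*/2+i[0,\delta]
\label{sides}
\end{equation}
respectively. On the ray $\arg u=\varphi$ the derivative of $\operatorname{Re}\vartheta$ with respect to $\ln|u|$ is $\operatorname{Re}(u/\Psi)<0$, so $\operatorname{Re}\vartheta<-t^*/2$ there. Thus the image of the boundary of $\Sigma$ does not meet $\Pi$.

On $(-t^*/2,0)$ the real solution satisfies $u_t=\Psi(u)>0$. Consequently, it sends nearby points of $\Pi$ into $\Sigma$, and $\vartheta(u(t))=t$. Let us continue it along any path in $\Pi$ by means of the equation $u_t=\Psi(u)$. The solution cannot approach the boundary of $\Sigma$, because $\vartheta(u(t))=t\in\Pi$. It cannot go to infinity, because $\Psi$ is bounded there. By the monodromy theorem, $u$ is holomorphic in $\Pi$, and $\operatorname{Im}u>0$ in $\Pi$.

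Along the segments \eqref{sides}, except at the end point $-t^*/2+i\delta$, the solution of \eqref{main} is finite, real and positive. So it is holomorphic near these segments, and by the identity theorem it extends the function constructed in $\Pi$. At the excluded point $u\to0$ and $u_t\to\infty$.

Now we put
\begin{equation}
\xi=\sin^2\frac{\pi t}{t^*},\qquad G(\xi)=u_+-u(t).
\end{equation}
The function $\xi(t)$ maps $\Pi$ conformally onto the lower half--plane, and the segments \eqref{sides} onto $(-\infty,1/q]$. By the reflection principle, $G$ is holomorphic in $\mathbb C\setminus[1/q,\infty)$, and $\operatorname{Im}G$ has the sign of $\operatorname{Im}\xi$.

By the Nevanlinna theorem \cite{Donoghue}, such a function is the sum of $c_0+c_1\xi$, where $c_1\geq0$, and of the integral of $(\lambda-\xi)^{-1}-\lambda/(1+\lambda^2)$ with respect to a positive measure on $\lambda\geq1/q$. Using $G(0)=0$ and setting $x=1/\lambda$, we obtain
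\begin{equation}
G(\xi)=\int_{[0,q]}\frac{\xi\,d\Omega(x)}{1-x\xi}=\sum_{n=1}^\infty d_n\xi^n,\qquad d_n=\int_{[0,q]}x^{n-1}d\Omega(x),
\label{pick}
\end{equation}
where $\Omega$ is a finite positive measure. Since $1/q$ is a singular point of $G$, the support of $\Omega$ contains $q$, and the radius of convergence is exactly $1/q$. Letting $\xi\to1$ we find that
\begin{equation}
0<d_{n+1}\leq q\,d_n,\qquad \sum_{n=1}^\infty d_n=u_+-u_-.
\label{pos}
\end{equation}
As a result we have the solution
\begin{equation}
u(t)=u_+-\sum_{n=1}^\infty d_n\sin^{2n}\frac{\pi t}{t^*}.
\label{series}
\end{equation}

It remains to calculate $d_n$. Along a solution, $d^2/dt^2$ acts on functions of $u$ as the operator
\[
\mathcal D=\Phi\frac{d^2}{du^2}+\frac{\Phi_u}{2}\frac{d}{du}.
\]
Let us apply $\prod_{j=0}^{n-1}(d^2/d\phi^2+4j^2)$ to $\sin^{2l}\phi$ and put $\phi=0$. For $l<n$ we get zero, since $\sin^{2l}\phi$ is a combination of $\cos2j\phi$ with $j<n$. For $l>n$ we get zero because of the order of vanishing, and for $l=n$ we get $(2n)!$. Hence
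\begin{equation}
d_n=-\frac1{(2n)!}\left[\prod_{j=0}^{n-1}\left(\frac{t^{*2}}{\pi^2}\mathcal D+4j^2\right)u\right]_{u=u_+}.
\label{coef}
\end{equation}
This is a finite expression in $t^*$ and elementary functions of $u_+$. For instance,
\[
d_1=-\frac{t^{*2}}{4\pi^2}\Phi_u(u_+),\qquad d_2=\frac{d_1}{3}\left(1+\frac{t^{*2}}{8\pi^2}\Phi_{uu}(u_+)\right).
\]

\section{Empty hyperspherical bubble}

In this section we verify (A) at $\alpha=0$. Let us take $\varphi=\pi/(N+2)$. For $0<\arg u\leq\varphi$ both $u^{N-1}$ and $u^N$ lie in the upper half--plane. Therefore $C_1-U$ does not vanish, and $-\pi<\arg(C_1-U)<0$. Since $\Psi=u^{-N/2}(C_1-U)^{1/2}$, on the ray $\arg u=\varphi$ we have
\[
\arg\frac u\Psi=\frac\pi2-\frac12\arg(C_1-U)\in\left(\frac\pi2,\pi\right).
\]
So (A) holds, and by \eqref{pos} the series converges even at $\xi=1$.

Thus, \emph{for all $N\geq3$ and any surface tension, formulas \eqref{series}, \eqref{coef} give the general solution for the empty bubble. The series converges uniformly on $|t|\leq t^*/2$, including the moment of collapse.}

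\section{Gas--filled hyperspherical bubble}

In this section we suppose that $\alpha>0$. Now the terms of $U$ have imaginary parts of different signs, and we need a factorization of $\Phi$. Let us put
\[
k=\frac{N\kappa}{2},\qquad v=u^k,\qquad v_\pm=u_\pm^k.
\]
For $1<\kappa\leq2$ we have $C_1>0$, and from \eqref{fi} we get
\begin{equation}
-v^2\Phi=\frac{2\alpha}{N(\kappa-1)}-C_1v^{e_1}+\frac{2S}{N-1}v^{e_2}+\frac{2\beta}{N}v^2,
\label{fv}
\end{equation}
where $e_1=2-2/\kappa\in(0,1]$ and $e_2=2-1/k\in(1,2)$. At $\kappa=1$ the first two terms are replaced by $-(2\alpha/k)\ln v-C_1$. The right--hand side of \eqref{fv} vanishes at $v_\pm$. Hence it equals $(v-v_-)(v-v_+)h(v)$, where $h$ is its second divided difference at the points $v_-$, $v_+$, $v$.

For $0<e<2$ and $|\arg v|<\pi$ the second divided difference of $v^e$ is
\begin{equation}
-\frac{\sin\pi e}{\pi}\int_0^\infty\frac{s^e\,ds}{(s+v_-)(s+v_+)(s+v)}.
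\label{dd}
\end{equation}
For $e<1$ this follows from the formula $v^e=\pi^{-1}\sin\pi e\int_0^\infty s^{e-1}v(s+v)^{-1}ds$, and for the other values by analytic continuation in $e$. Dividing \eqref{dd} by $e$ and letting $e\to0$ gives the divided difference of $\ln v$. Consequently,
\begin{equation}
\begin{gathered}
h(v)=\frac{2\beta}N+\int_0^\infty\frac{\chi(s)\,ds}{(s+v_-)(s+v_+)(s+v)},\\
\chi=\frac{C_1\sin\pi e_1}{\pi}s^{e_1}-\frac{2S\sin\pi e_2}{\pi(N-1)}s^{e_2}.
\end{gathered}
\label{h}
\end{equation}
At $\kappa=1$ the first term of $\chi$ is replaced by $2\alpha/k$.

In all cases $\chi\geq0$. If $0\leq\arg v<\pi$, every contribution to \eqref{h} has its argument in $[-\arg v,0]$, and they do not all vanish since $\beta+S>0$. Therefore
\begin{equation}
h(v)\neq0,\qquad -\arg v\leq\arg h(v)\leq0.
\label{argh}
\end{equation}

Let us take $\varphi=\pi/(k+1)$, so that $\psi=k\varphi<\pi$. By \eqref{argh}, $\Phi$ has no zeros with $0<\arg u\leq\varphi$, and
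\[
\Psi=v^{-1}(v-v_-)^{1/2}(v_+-v)^{1/2}h^{1/2}.
\]
On the ray $\arg u=\varphi$ we have $\arg(uv)=\pi$ and
\[
\psi<\arg(v-v_-)<\pi,\qquad \psi-\pi<\arg(v_+-v)<0,\qquad -\psi\leq\arg h\leq0.
\]
The sum of these three arguments lies in $(-\pi,\pi)$. Hence $\arg(u/\Psi)\in(\pi/2,3\pi/2)$, and (A) holds. Since $d_{n+M}\leq q^Md_n$ by \eqref{pos}, we arrive at our main result.

\medskip\noindent
\emph{Let $N\geq3$ and $\alpha>0$, and let \eqref{ass} hold. Then every non--constant solution of Eq. \eqref{main} is given, up to a shift of time, by \eqref{series}, \eqref{coef}. For all real $t$ and all $M\geq0$,}
\begin{equation}
0\leq u_+-\sum_{n=1}^Md_n\sin^{2n}\frac{\pi t}{t^*}-u(t)\leq(u_+-u_-)\,q^M,
\label{err}
\end{equation}
\emph{where $q<1$ is defined in \eqref{const}. The ratio $q$ cannot be decreased.}
\medskip

Let us discuss two consequences. First, $u=u_+-G(\xi)$ is holomorphic in the whole $t$--plane apart from the vertical cuts $(j+\frac12)t^*+is$, $|s|\geq\delta$, $j\in\mathbb Z$, whose end points are singular. Therefore the Taylor series
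\begin{equation}
u(t)=\sum_{n=0}^\infty\frac{t^{2n}}{(2n)!}\left[\mathcal D^nu\right]_{u=u_+}
\label{taylor}
\end{equation}
has radius of convergence exactly $\sqrt{t^{*2}/4+\delta^2}$. This exceeds $t^*/2$, so the single series \eqref{taylor} describes the growth, the collapse and the rebound at any amplitude. It contains no quadratures at all.

Second, when $\delta/t^*$ is small the series \eqref{series} converges slowly, but it can be accelerated by the classical argument for Stieltjes functions \cite{Baker}. The function $G$ is singular at $1/q$ but stays bounded as $\xi\uparrow1/q$, so the support of $\Omega$ is infinite. Let $x_j$ and $\lambda_j>0$ be the nodes and weights of the $M$--point Gauss quadrature for $\Omega$. Then $G_M=\sum_j\lambda_j\xi/(1-x_j\xi)$ is the diagonal Pad\'e approximant of $G$, which is determined by $d_1,\dots,d_{2M}$.

Let $0<\xi\leq1$, and let $P$ be a real polynomial of degree at most $M$ with $P(1/\xi)=1$. The quadrature is exact for the polynomial $(1-P^2)/(1-x\xi)$, so
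\[
G-G_M=\int\frac{\xi P^2(x)\,d\Omega}{1-x\xi}-\sum_j\frac{\lambda_j\xi P^2(x_j)}{1-x_j\xi}.
\]
Choosing $P$ with zeros $x_j$ we see that $G\geq G_M$. Choosing $P$ proportional to the Chebyshev polynomial $T_M(2x/q-1)$ and using $2/q-1=\cosh(2\pi\delta/t^*)$, we obtain for all real $t$
\begin{equation}
0\leq u_+-G_M\!\left(\sin^2\frac{\pi t}{t^*}\right)-u(t)\leq\frac{u_+-u_-}{\cosh^2(2\pi M\delta/t^*)}.
\label{pade}
\end{equation}
For small $\delta/t^*$ the rate of decay in \eqref{pade} is linear in this ratio, while in \eqref{err} it is quadratic.

We have thus obtained the general solution for the gas--filled bubble with surface tension in the whole physical range of parameters.

\section{The case of non--zero viscosity}

From now on $\nu\neq0$, $\kappa\geq1$, and $\alpha$, $\beta$, $S$ are arbitrary real numbers. We first specify what is meant by a closed form.

A locally analytic function of several variables is differentially algebraic if it generates, together with all its partial derivatives, a field of finite transcendence degree over $\mathbb C$. This class contains the elementary functions, the function $\wp(\tau;g_2,g_3)$ of all three arguments, and the Airy, Bessel, hypergeometric and Painlev\'e functions with fixed parameters. It is closed under composition, inversion and integration of closed 1--forms.

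We say that Eq. \eqref{main} is \emph{solvable in closed form} if it has a non--constant differentially algebraic first integral $I(u,u_t)$. Suppose, for example, that $u$ and $u_t$ are differentially algebraic functions of a parameter $\tau$ and an integration constant $C$, with non--zero Jacobian. Then $C(u,u_t)$ is such an integral. So the definition covers all parametric solutions of the type found in \cite{KS1,KS2}.

Let us apply a Sundman transformation combined with a power substitution, as in \cite{KS1,KS2}:
\[
dt=\nu^{-1}u^2d\tau,\qquad u=z^{2/(N-2)}.
\]
Eq. \eqref{main} becomes
\begin{equation}
z_{\tau\tau}+z_\tau+g(z)=0,\qquad g=B_1z^{\frac{N+2}{N-2}}+B_2z^{\frac N{N-2}}-\gamma z^m,
\label{lien}
\end{equation}
where
\[
(B_1,B_2,\gamma)=\frac{N-2}{2\nu^2}(\beta,S,\alpha),\qquad m=\frac{N+2-2N\kappa}{N-2}\leq-1.
\]

Let $\beta=S=0$ and $x=z_\tau+z$, so that $x_\tau=\gamma z^m$. If $\alpha=0$, then $x$ is a first integral and $z=C_2+C_3e^{-\tau}$. For $\alpha\neq0$ two values of $m$ lead to Abel equations tabulated in \cite{Polyanin}.

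At $\kappa=1$ we have $m=-1$. With the parameter $s=x$ we get the Bernoulli equation $\gamma z_s=z(s-z)$, whence
\begin{equation}
z=\frac{\gamma\,e^{s^2/(2\gamma)}}{C_2+\int_0^se^{\zeta^2/(2\gamma)}d\zeta}.
\label{erf}
\end{equation}

At $\kappa=3/2-1/N$ we have $m=-2$. With the parameter $s=\gamma/z+x^2/2$ we get the Riccati equation $\gamma x_s=s-x^2/2$. The substitution $x=2\gamma V_s/V$ turns it into the Airy equation $2\gamma^2V_{ss}=sV$, whence
\begin{equation}
z=\frac{\gamma V^2}{sV^2-2\gamma^2V_s^2},\qquad
V=C_2\operatorname{Ai}\frac{s}{(2\gamma^2)^{1/3}}+C_3\operatorname{Bi}\frac{s}{(2\gamma^2)^{1/3}}.
\label{airy}
\end{equation}
Only the ratio $C_2:C_3$ matters here. In both cases $s_\tau=\gamma/z$, so the general solution is
\begin{equation}
u=z^{2/(N-2)},\qquad t=t_0+\frac1{\nu\gamma}\int z^{\frac{N+2}{N-2}}\,ds.
\label{vsol}
\end{equation}
The constant $C_2$ in \eqref{erf} and the ratio $C_2/C_3$ in \eqref{airy} are differentially algebraic first integrals.

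We have found three solvable cases, all with $\beta=S=0$. The last one corresponds to $\kappa=7/6$ at $N=3$.

\section{Non--integrable cases}

In this section we prove that Eq. \eqref{lien} is not solvable in closed form in any other case. We derive a necessary condition, turn it into two tests, and then apply them.

\paragraph{A necessary condition.}
Consider an equation $d\varepsilon/dw=A(w,\varepsilon)$. Let $K$ be a field of functions that contains $\mathbb C$ and $A$ and is closed under both partial derivatives. We write $D=\partial_w+A\partial_\varepsilon$ and use primes for $\partial_\varepsilon$. We claim that if there is a non--constant differentially algebraic first integral $I$, then the equation
\begin{equation}
DF+2A'F+A'''=0
\label{schw}
\end{equation}
has a solution $F\in K$. This criterion goes back to Drach; see \cite{Casale,Lei}, and \cite{Cheze} for Eq. \eqref{schw}. We give a proof because our field may contain irrational powers.

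Assume that \eqref{schw} has no solution in $K$, and consider the equations
\begin{equation}
Df=0,\qquad Df+A'f=0,\qquad Df+A'f+A''=0.
\label{three}
\end{equation}
The substitutions $f\mapsto f'$, $f\mapsto f'/f$ and $f\mapsto f'-f^2/2$ take solutions of each of them to solutions of the next, and those of the last to solutions of \eqref{schw}. So in $K$ the first equation has only constant solutions, the second only the zero solution, and the third none.

The same substitutions show that the Schwarzian derivative $X$ of $I$ with respect to $\varepsilon$ satisfies \eqref{schw}. Put $X_j=\partial_\varepsilon^{j-2}X/(j-2)!$ for $j\geq2$ and $X_j=0$ for $j<2$. Differentiating \eqref{schw} we get
\[
DX_j=-\sum_{i\geq0}\frac{\partial_\varepsilon^{i+1}A}{(i+1)!}L_iX_j,\qquad L_iX_j=(i+j)X_{j-i}+(i^3-i)\delta_{ij}.
\]
We regard $L_i$ as derivations of the polynomial ring in the symbols $X_j$ and give $X_j$ the weight $j$. Then $L_0$ multiplies a monomial by its weight, and $L_i$ lowers the weight by $i$. A direct calculation gives $[L_1,L_i]=(1-i)L_{i+1}$ for $i\geq2$.

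Since $I$ is differentially algebraic, there is a non--trivial polynomial relation $P(X_2,X_3,\dots)=0$ over $K$. Fix an order of monomials that refines the weight, and choose $P$ with the least leading monomial and with leading coefficient 1. Let $W>0$ be the weight of this monomial. The relation $DP+WA'P$ has only smaller monomials, so it vanishes identically. Its components of weights $W$, $W-1$ and $W-2$ give
\[
\begin{gathered}
D_0P_W=0,\qquad D_0P_{W-1}+A'P_{W-1}=\tfrac12A''L_1P_W,\\
D_0P_{W-2}+2A'P_{W-2}=\tfrac12A''L_1P_{W-1}+\tfrac16A'''L_2P_W.
\end{gathered}
\]
Here $P_j$ is the component of $P$ of weight $j$, and $D_0$ is $D$ acting on the coefficients only.

By the first equality $P_W$ has constant coefficients. In the second one $L_1P_W=0$, since otherwise a constant multiple of a coefficient of $P_{W-1}$ would solve the last of Eqs. \eqref{three}. Hence $P_{W-1}=0$. In the same way the third equality gives $L_2P_W=0$. By the commutation relation, $L_iP_W=0$ for all $i\geq1$. But if $X_j$ is the highest symbol in $P_W$, then $L_jP_W=(j^3-j)\,\partial P_W/\partial X_j\neq0$. This contradiction proves the claim.

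Below, $K$ is either $\mathbb C(w,\varepsilon)$ or the field generated by $w$ and the real powers of $z$ and $z+z_0$, where $\varepsilon$ is a constant multiple of a power of $z+z_0$. The elements of $K$ have formal expansions in increasing real powers of $\varepsilon$, with coefficients rational in $w$. Let
\[
A=a_0\varepsilon+\sum_{i\geq1}a_i\varepsilon^{i+1},\qquad F=\sum_jF_j\varepsilon^{j-2},
\]
where absent coefficients are zero, and let $E_w=a_0E$, $E\neq0$. Then \eqref{schw} reads
\begin{equation}
(E^jF_j)_w=-E^j\Big[\sum_{i\geq1}(i+j)a_iF_{j-i}+(j^3-j)a_j\Big].
\label{rec}
\end{equation}
As in the method of higher variational equations \cite{MRS}, we look for an order at which \eqref{rec} has no rational solution.

We put $Q=w^2+1$ and note the following fact. \emph{If $\lambda>-2$ and $\lambda\notin\{-\frac32,0,1,2,\dots\}$, then the equation}
\begin{equation}
(Q^\lambda H)_w=Q^\lambda
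\label{exact}
\end{equation}
\emph{has no rational solution $H$.} At $\lambda=-1$ this is clear. For non--integer $\lambda$ the equation $QH_w+2\lambda wH=Q$ shows that $H$ has no poles and vanishes at $\pm i$. So $H$ is a polynomial of degree $l\geq2$. The leading terms then give $l=-2\lambda$, which is excluded.

\paragraph{The first test.}
Let
\begin{equation}
A=\frac{2\mu\,\varepsilon(w-\varepsilon)}{Q+\Delta(\varepsilon)},\qquad \Delta=c\,\varepsilon^r+\text{higher powers},
\label{A1}
\end{equation}
where $c\neq0$, $r\geq1$ and $\mu>0$. We show that \eqref{schw} has no solution in $K$ if
\begin{equation}
2\mu\notin\mathbb Z,\qquad r\mu\notin\mathbb Z,\qquad (r+1)\mu\notin\{\tfrac12,2,3,4,\dots\}.
\label{cond}
\end{equation}
Here $E=Q^\mu$, and the parts of $A$ that are odd and even in $w$ are
\[
2\mu w\left(\frac\varepsilon Q-\frac{c\,\varepsilon^{r+1}}{Q^2}+\dots\right),\qquad
-2\mu\left(\frac{\varepsilon^2}Q-\frac{c\,\varepsilon^{r+2}}{Q^2}+\dots\right).
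\]

Suppose that the lowest non--zero coefficient $F_j$ has $j<r$. By \eqref{rec}, $F_j$ is a constant multiple of $Q^{-j\mu}$. Then $j\mu\in\mathbb Z$, and so $j\neq-2$. In \eqref{rec} with index $j+1$ the even part of the right--hand side is a non--zero multiple of $(j+2)Q^{\mu-1}$. The odd part of $F_{j+1}$ thus gives a rational solution of \eqref{exact} with $\lambda=\mu-1$, which is impossible. Hence $F_j=0$ for $j<r$.

At $j=r$ we have $(Q^{r\mu}F_r)_w=2\mu c(r^3-r)wQ^{r\mu-2}$. Since $r\mu\notin\mathbb Z$, the only rational solution is
\begin{equation}
F_r=\frac{(r^3-r)\mu c}{(r\mu-1)Q}.
\label{Fr}
\end{equation}
At $j=r+1$ the even part of the right--hand side of \eqref{rec} equals
\[
2\mu c\,r(r+1)(r+2)\frac{1-\mu}{r\mu-1}\,Q^{(r+1)\mu-2}.
\]
The coefficient is non--zero, so we get a rational solution of \eqref{exact} with $\lambda=(r+1)\mu-2$. This contradicts \eqref{cond}.

To bring Eq. \eqref{lien} to the form \eqref{A1}, we choose constants $z_0$, $B\neq0$ and $n\neq\pm1,-3$, and write
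\[
Z=z+z_0,\qquad \theta=\frac2{n+3},\qquad g=BZ^n+\theta(1-\theta)Z+\tilde g.
\]
For $Y=z_\tau+\theta Z$ we have $Z_\tau=Y-\theta Z$ and $Y_\tau=-(1-\theta)Y-BZ^n-\tilde g$. Let
\[
\omega^2=\frac{2B}{n+1},\qquad w=\frac{Y}{\omega Z^{(n+1)/2}},\qquad \varepsilon=\frac{\theta}{\omega Z^{(n-1)/2}}.
\]
Then $Z_\tau/Z=\theta(w-\varepsilon)/\varepsilon$ and $w_\tau=-\frac{n+1}{2}\theta(Q+\Delta)/\varepsilon$, where $\Delta=\tilde g/(BZ^n)$. Hence $d\varepsilon/dw$ is given by \eqref{A1} with
\begin{equation}
2\mu=\frac{n-1}{n+1}.
\end{equation}
This change of variables, like those used below, preserves differential algebraicity.

\paragraph{The second test.}
Let $A\in K=\mathbb C(w,\varepsilon)$, and put $\hat a_i=E^ia_i$, $\hat F_j=E^jF_j$. Suppose that $\hat a_1$ has a non--zero residue at some point near which $E$ is meromorphic.

If the lowest non--zero $\hat F_j$ has $j\leq0$, it is a constant, and $(\hat F_{j+1})_w=-(j+2)\hat F_j\hat a_1$. This forces $j=-2$. Then $\hat F_{-1}$ is constant and $(\hat F_0)_w=-\hat F_{-1}\hat a_1-2\hat F_{-2}\hat a_2$. If there are no terms with $j\leq0$, then $\hat F_1$ is constant and $(\hat F_2)_w=-3\hat F_1\hat a_1-6\hat a_2$.

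In both cases there is a constant $b$ such that $\hat a_2+b\hat a_1$ has zero residue wherever $E$ is meromorphic. Moreover, $b=0$ if $E$ is not rational, since then the constants $\hat F_{\pm1}$ in these two cases vanish.

\paragraph{Non--zero pressure or surface tension.}
Let $(\beta,S)\neq(0,0)$, and let $Bz^n$ be the leading term of $g$ as $z\to\infty$. Then $n>1$, $0<\mu<1/2$, and $\varepsilon\to0$ as $z\to\infty$. Suppose that $\tilde g$ is asymptotic to a non--zero multiple of $Z^l$ with $0\leq l\leq(n+1)/2$. Then
\[
r=\frac{2(n-l)}{n-1}\geq1,\qquad r\mu=\frac{n-l}{n+1}\in(0,1),\qquad (r+1)\mu<\frac32,
\]
and $(r+1)\mu=1/2$ only at $l=n-1$. So \eqref{cond} holds if $l\neq n-1$.

The gas term is $O(1/z)$. With $z_0=0$ we therefore have $l=(n+1)/2$ if $\beta S\neq0$, and $l=1$ if $\beta S=0$. The equality $l=n-1$ occurs in two cases only, and in each we change $z_0$.

If $\beta S\neq0$ and $n=3$, we take $z_0=B_2/(3B)$ and obtain
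\[
\tilde g=-\left(\frac{B_2^2}{3B}+\frac29\right)Z+\frac{2B_2^3}{27B^2}+O(1/Z).
\]
Thus $l=1$ or $l=0$, while $n-1=2$. If $\beta S=0$ and $n=2$, we take $z_0=-3/(25B)$ and obtain $\tilde g=9/(625B)+O(1/Z)$. Thus $l=0$, while $n-1=1$. Consequently, the first test applies whenever $(\beta,S)\neq(0,0)$.

\paragraph{Zero pressure and surface tension.}
It remains to consider $g=-\gamma z^m$ with $\gamma\neq0$, $m<-1$ and $m\neq-2$.

Let $m$ be non--integer. In the variables $w=z_\tau/z$, $\varepsilon=-\gamma z^{m-1}$ we have
\[
A=\frac{\lambda w\varepsilon}{w^2+w+\varepsilon},\qquad \lambda=1-m>2,
\]
so that
\[
E=(w+1)^\lambda,\qquad \hat a_1=-\frac{\lambda(w+1)^{\lambda-2}}{w},\qquad \hat a_2=\frac{\lambda(w+1)^{2\lambda-3}}{w^2}.
\]
The function $E$ is not rational, and the residues at $w=0$ are $-\lambda\neq0$ and $\lambda(2\lambda-3)\neq0$. The second test excludes this case.

Let $m=-3$. In the variables $w=zz_\tau/\sqrt\gamma$, $\varepsilon=-z^2/\sqrt\gamma$ we have $A=2w\varepsilon/(Q+w\varepsilon)$. Then $E=Q$, $\hat a_1=-2w^2/Q$ and $\hat a_2=2w^3/Q$. The residues of $\hat a_2+b\hat a_1$ at $w=\pm i$ are $-1\mp ib$. They cannot both vanish, so the second test applies again.

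Let $m\leq-4$ be an integer. We use \eqref{A1} with $n=m$, $B=-\gamma$ and $z_0=0$. Then $\Delta=-\varepsilon^2$, $r=2$ and $1<2\mu\leq5/3$. Conditions \eqref{cond} hold unless $3\mu=2$, that is, unless $m=-7$.

Finally, let $m=-7$ and $K=\mathbb C(w,\varepsilon)$. Here $\mu=2/3$ and
\[
a_{2i}=\frac{4w}{3Q^{i+1}},\qquad a_{2i+1}=-\frac{4}{3Q^{i+1}}.
\]
The derivation of \eqref{Fr} used only the first two of conditions \eqref{cond}. So $F_j=0$ for $j<2$ and $F_2=-12/Q$. Eq. \eqref{schw} is invariant under $(w,\varepsilon)\to(-w,-\varepsilon)$, and after averaging we may assume that $F_j$ has the parity of $j$. At $j=3$ and $j=4$, Eq. \eqref{rec} gives
\[
F_3=-\frac{32w}{Q^2},\qquad F_4=-\frac{148}{Q^2}.
\]
At $j=5$ it becomes
\[
(Q^{10/3}F_5)_w=-\frac43\left(640\,Q^{1/3}+224\,Q^{-2/3}\right)=-512\,(wQ^{1/3})_w-640\,Q^{-2/3}.
\]
This would give a rational solution of \eqref{exact} with $\lambda=-2/3$, which is impossible.

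All cases have now been examined. Together with Section 5 we obtain the following result.

\medskip\noindent
\emph{Let $N\geq3$, $\kappa\geq1$ and $\nu\neq0$. Eq. \eqref{main} has a non--constant differentially algebraic first integral if and only if $\beta=S=0$ and one of the equalities $\alpha=0$, $\kappa=1$, $\kappa=3/2-1/N$ holds.}

\section{Conclusion}

We have studied the Rayleigh equation for empty and gas--filled bubbles in $N$ dimensions. For an inviscid liquid we have expressed the radius explicitly through the time for all $N\geq3$, all $1\leq\kappa\leq2$ and any surface tension. The solution is an infinite series rather than a finite formula. For a gas--filled bubble it converges uniformly for all real times, and we have found its exact rate of convergence and explicit error bounds. We have also proved that the Taylor series about the maximum radius converges over the whole period.

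For a viscous liquid we have listed all cases that are solvable in closed form. The solvable cases reduce to known equations, and the new result is that the list is complete. In particular, the viscous equation has no closed--form general solution when the far--field pressure or the surface tension is non--zero.

\begin{thebibliography}{99}

\bibitem{Rayleigh} Lord Rayleigh, On the pressure developed in a liquid during the collapse of a spherical cavity, Philos. Mag. 34 (1917) 94.

\bibitem{Plesset} M.S. Plesset, The dynamics of cavitation bubbles, J. Appl. Mech. 16 (1949) 277.

\bibitem{Prosperetti} A. Prosperetti, Bubbles, Phys. Fluids 16 (2004) 1852.

\bibitem{Klotz} A.R. Klotz, Bubble dynamics in $N$ dimensions, Phys. Fluids 25 (2013) 082109.

\bibitem{KS1} N.A. Kudryashov, D.I. Sinelshchikov, Analytical solutions of the Rayleigh equation for empty and gas--filled bubble, J. Phys. A 47 (2014) 405202.

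\bibitem{KS2} N.A. Kudryashov, D.I. Sinelshchikov, Analytical solutions for problems of bubble dynamics, Phys. Lett. A 379 (2015) 798; arXiv:1608.00811.

\bibitem{Mancas} S.C. Mancas, H.C. Rosu, Evolution of spherical cavitation bubbles: parametric and closed--form solutions, Phys. Fluids 28 (2016) 022009.

\bibitem{Wang} Z. Wang, Y. Qin, L. Zou, Analytical solutions of the Rayleigh--Plesset equation for $N$--dimensional spherical bubbles, Sci. China Phys. Mech. Astron. 60 (2017), no. 10.

\bibitem{Obreschkow2} D. Obreschkow, From cavitation to astrophysics: explicit solution of the spherical collapse equation, arXiv:2401.05445.

\bibitem{Qin1} Y. Qin, Z. Wang, L. Zou, M. He, Parametric analytical solution for the $N$--dimensional Rayleigh equation, Appl. Math. Lett. 76 (2018) 8.

\bibitem{Obreschkow1} D. Obreschkow, M. Bruderer, M. Farhat, Analytical approximations for the collapse of an empty spherical bubble, Phys. Rev. E 85 (2012) 066303.

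\bibitem{Amore} P. Amore, F.M. Fern\'andez, Mathematical analysis of recent analytical approximations to the collapse of an empty spherical bubble, J. Chem. Phys. 138 (2013) 084511.

\bibitem{Harkin} A.A. Harkin et al., The Rayleigh collapse of two spherical bubbles, arXiv:2102.05222.

\bibitem{Qin2} Y. Qin, Z. Wang, L. Zou, M. He, Semi--numerical, semi--analytical approximations of the Rayleigh equation for gas--filled hyper--spherical bubble, Int. J. Comput. Methods 16 (2019).

\bibitem{Xia} L. Xia, Analysis on the integrability of the Rayleigh--Plesset equation with Painlev\'e test and Lie symmetry groups, arXiv:1809.07479.

\bibitem{Demina} M.V. Demina, Integrability and solvability of polynomial Li\'enard differential systems, arXiv:2110.14306.

\bibitem{Reinberger} W.C. Reinberger, M.S. Holland, N.S. Barlow, S.J. Weinstein, On the trajectory of the nonlinear pendulum: exact analytic solutions via power series, arXiv:2108.09395.

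\bibitem{Donoghue} W.F. Donoghue, Monotone Matrix Functions and Analytic Continuation, Springer, 1974, Chapter II.

\bibitem{Baker} G.A. Baker, P. Graves--Morris, Pad\'e Approximants, 2nd ed., Cambridge University Press, 1996, Chapter 5.

\bibitem{Polyanin} A.D. Polyanin, V.F. Zaitsev, Handbook of Exact Solutions for Ordinary Differential Equations, 2nd ed., Chapman \& Hall/CRC, 2003, Section 1.3.1.

\bibitem{Casale} G. Casale, Feuilletages singuliers de codimension un, groupo\"{\i}de de Galois et int\'egrales premi\`eres, Ann. Inst. Fourier 56 (2006) 735; arXiv:math/0503348.

\bibitem{Lei} J. Lei, Nonlinear differential Galois theory, preprint, 2006.

\bibitem{Cheze} G. Ch\`eze, T. Combot, Symbolic computations of first integrals for polynomial vector fields, Found. Comput. Math. 20 (2020) 681.

\bibitem{MRS} J.J. Morales--Ruiz, J.--P. Ramis, C. Sim\'o, Integrability of Hamiltonian systems and differential Galois groups of higher variational equations, Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007) 845.

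\end{thebibliography}

\end{document}
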